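\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Short Inclusion-Exclusion Formulas for Unions of Convex Bodies and Semi-Algebraic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The volume of a union of $m$ balls in $\R^3$ is an alternating sum of $O(m^2)$ volumes of intersections, indexed by the nerve of the Voronoi diagram. Shelley and Tartakovsky showed that the sum over the nerve can be wrong for translates of other convex bodies. Is there still a short formula? We prove that for any $m$ translates $F_1,\dots,F_m$ of a semi-algebraic convex body in $\R^3$ with $C^2$ boundary,
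\[
\mu_3\Bigl(\bigcup_i F_i\Bigr)=\sum_{\emptyset\ne J\in N}(-1)^{|J|+1}\mu_3\Bigl(\bigcap_{i\in J}F_i\Bigr)
\]
for a collection $N$ of $O(m^{2+\varepsilon})$ index sets. The identity holds for every finite measure as well, its truncations are Bonferroni inequalities, and the exponent $2$ is optimal for every strictly convex body. More generally, $O(m^{d+\varepsilon})$ terms suffice for semi-algebraic sets of bounded complexity in $\R^d$. For $d=2,3$ and sets in general position, a bound $O(r^a)$ on the complexity of the union of any $r$ of them, with $a\ge d-1$, gives $O(m^{a+\varepsilon})$ terms. These exponents are also optimal. The proof combines a random ordering of the sets with a recursive count over shallow containers.
\end{abstract}

\section{Introduction}

We study how many intersections are needed to express the volume of a union. Let $\cF=\{F_1,\dots,F_m\}$ be a family of subsets of $\R^d$, and write $F_J\coloneqq\bigcap_{i\in J}F_i$ for nonempty $J\subseteq[m]$. By a \emph{formula} for $\cF$ we mean an identity of indicator functions
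\begin{equation}
\label{eq:formula}
\one_{\bigcup\cF}=\sum_{\emptyset\ne J\subseteq[m]}\alpha_J\one_{F_J},\qquad \alpha_J\in\R.
\end{equation}
Its \emph{terms} are the sets $J$ with $\alpha_J\neq0$, and its \emph{order} is the largest size of a term. Integrating (\ref{eq:formula}) expresses the volume, or the probability, of the union through that of the intersections. The classical choice $\alpha_J=(-1)^{|J|+1}$ has $2^m-1$ terms.

Much shorter formulas are known for special shapes. Following work of Kratky on disks \cite{kratky}, Naiman and Wynn \cite{nw92} and Edelsbrunner \cite{edels} showed that for balls the sum may be restricted to the nerve of a Voronoi diagram, which has $O(m^{\lceil d/2\rceil})$ faces (see also \cite{attali}). There are similar results for halfspaces \cite{nw97} and for pseudodisks \cite{er}. Shelley and Tartakovsky \cite{st} recently examined the Voronoi nerve for translates of a strictly convex body. They proved that it gives a valid formula in the plane, and they found a smooth semi-algebraic body in $\R^3$ for which it does not. Their work leaves open whether such a body has any formula comparable in length to the one for balls.

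The general methods do not supply one. Call $\{i:x\in F_i\}$ the \emph{pattern} of a point $x$, and let $\cP(\cF)$ be the collection of nonempty patterns. M\"obius inversion on $\cP(\cF)$ gives a formula with at most $|\cP(\cF)|$ terms, but its order can be $m$ and its coefficients can be exponentially large. Goaoc, Matou\v{s}ek, Pat\'ak, Safernov\'a and Tancer \cite{gmpst} obtained coefficients $\pm1$ with $|\cP(\cF)|^{O(\log^2m)}$ terms, and asked whether polynomially many suffice. For sets defined by a single polynomial inequality, one can linearize and use the result for halfspaces, but the exponent then grows with the degree. We show that, for semi-algebraic sets, the degree has no effect on the exponent.

Our formulas keep the classical signs. We call a collection $N$ of subsets of $[m]$ a \emph{sieve} for $\cF$ if $\emptyset\in N$ and, for every $P\in\cP(\cF)$, the members of $N$ contained in $P$ can be partitioned into pairs of the form $\{J,J\cup\{v\}\}$ with $v\notin J$. The order of a sieve is the largest size of a member. By Lemma \ref{lem:bonf} below, a sieve gives the formula
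\begin{equation}
\label{eq:main}
\one_{\bigcup\cF}=\sum_{\emptyset\ne J\in N}(-1)^{|J|+1}\one_{F_J},
\end{equation}
and cutting this sum off at $|J|\le j$ gives an upper bound for odd $j$ and a lower bound for even $j$. Our first main result determines the exponent in the setting of the counterexample of \cite{st}.

\begin{theorem}
\label{thm1}
\begin{enumerate}
\item[(a)] Let $K\subset\R^3$ be a semi-algebraic convex body with $C^2$ boundary, and let $\varepsilon>0$. Every family of $m$ translates of $K$, or more generally of $m$ similar copies of $K$, has a sieve with $O(m^{2+\varepsilon})$ members.
\item[(b)] Every strictly convex body in $\R^3$ has, for each $m\ge2$, a family of $m$ translates for which every formula has at least $\lfloor m^2/4\rfloor+m$ terms.
\end{enumerate}
\end{theorem}

No general position is assumed in (a), and the implied constant depends only on $K$ and $\varepsilon$. The upper bound comes from a theorem in which convexity plays no part. A semi-algebraic set has \emph{complexity at most $t$} if it is a Boolean combination of sign conditions on at most $t$ polynomials of degree at most $t$. The \emph{union complexity} of a family is the number of faces, of all dimensions, on the boundary of its union \cite{aps}. \emph{General position} has its usual meaning for arrangements; we include in it that the sets are closed and that each pattern occurs on a set with nonempty interior. Finally, a family is \emph{independent} if every nonempty set of its indices is a pattern, and $k(\cF)$ denotes the largest size of an independent subfamily of $\cF$.

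\begin{theorem}
\label{thm2}
Let $\cF$ be a family of $m$ semi-algebraic sets of bounded complexity in $\R^d$, and let $\varepsilon>0$. Suppose that either
\begin{enumerate}
\item[(i)] $a=d$, or
\item[(ii)] $d\in\{2,3\}$, $a\ge d-1$, $\cF$ is in general position, and every subfamily of $r$ sets has union complexity $O(r^a)$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(a)] $\cF$ has a sieve with $O(m^{a+\varepsilon})$ members and order $O(\log\log m)$.
\item[(b)] $\cF$ has a formula of order at most $k(\cF)=O(1)$, with integer coefficients and $\sum_J|\alpha_J|=O(m^{a+\varepsilon})$.
\item[(c)] If each set is defined by one polynomial inequality $p\ge0$ of bounded degree and $\bigcup\cF\ne\R^d$, then the sieve in (a) can be chosen of order $O(1)$.
\end{enumerate}
\end{theorem}

The implied constants depend on $d$, $a$, $\varepsilon$ and the constants in the hypotheses. All three conclusions also hold, with $a=2$, for the families of Theorem \ref{thm1}(a).

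The exponents in Theorem \ref{thm2} cannot be lowered. Each vertex of the union at which $d$ boundaries cross transversally forces a term in every formula (Lemma \ref{lem:forced}). In the range of (ii), then, the worst-case length of a formula is governed by the union complexity, and the known bounds on the latter can be applied. For example, $O(m^{1+\varepsilon})$ terms suffice for fat triangles in general position \cite{aps}, and $O(m^{2+\varepsilon})$ for fat tetrahedra or arbitrary cubes \cite{es}.

Our construction also works without any geometry. It answers the question of Goaoc et al.\ whenever the bound on the number of patterns passes to subfamilies.

\begin{theorem}
\label{thm3}
Let $b,c\ge1$ and $\varepsilon>0$. If $\cF$ is a family of $m$ arbitrary sets in which every subfamily of $r$ sets has at most $cr^b$ nonempty patterns, then $\cF$ has a sieve with $O(m^{4b+\varepsilon})$ members.
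\end{theorem}

It follows that every convex body falls on one side of a dichotomy: its translates either have sieves of polynomial size, or they sometimes require all $2^m-1$ terms (Corollary \ref{cor:dichotomy}). The second case occurs in $\R^3$, by an example of Nasz\'odi and Taschuk \cite{nt}, so convexity alone is not enough in Theorem \ref{thm1}(a).

We do not settle the question of \cite{gmpst} for all families. We also do not determine the exponent for translates of a fixed semi-algebraic convex body when $d\ge4$, where Theorem \ref{thm2} bounds it by $d$. Unlike the Voronoi nerve, our sieves need not be simplicial complexes.

Section \ref{sec:prelim} collects elementary facts about formulas, and Section \ref{sec:semi} isolates the property of semi-algebraic sets that we use. We prove Theorem \ref{thm2} in Section \ref{sec:thm2}, Theorem \ref{thm1} in Section \ref{sec:thm1}, and Theorem \ref{thm3} in Section \ref{sec:thm3}.

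\section{Preliminaries}
\label{sec:prelim}

A \emph{system} $(A,\cP)$ consists of a finite set $A$ and a collection $\cP$ of nonempty subsets of $A$, called its patterns. The system of $\cF$ is $([m],\cP(\cF))$, and the definition of a sieve applies to any system. The collection of all subsets of $A$ is always a sieve, since the subsets of $P$ can be paired by toggling a fixed element of $P$. For $Y\subseteq A$, let
\[
\cP|_Y\coloneqq\{P\cap Y:P\in\cP\}\setminus\{\emptyset\}.
\]
If $\cP=\cP(\cF)$, then $(Y,\cP|_Y)$ is the system of the subfamily indexed by $Y$.

\begin{lemma}
\label{lem:bonf}
If $N$ is a sieve for $\cF$, then (\ref{eq:main}) holds. The part of the sum with $|J|\le j$ is at least $\one_{\bigcup\cF}$ for odd $j$, and at most $\one_{\bigcup\cF}$ for even $j$.
\end{lemma}

\begin{proof}
Outside the union every term vanishes. At a point with pattern $P\ne\emptyset$, the truncated sum equals
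\[
1-\sum_{J\in N,\ J\subseteq P,\ |J|\le j}(-1)^{|J|}=1-(-1)^ju_j,
\]
where $u_j\ge0$ is the number of pairs whose members have sizes $j$ and $j+1$. For $j\ge m$ we have $u_j=0$.
\end{proof}

\begin{lemma}
\label{lem:forced}
Let $J\ne\emptyset$. If every nonempty subset of $J$ belongs to $\cP(\cF)$, then $\alpha_J=(-1)^{|J|+1}$ in every formula for $\cF$.
\end{lemma}

\begin{proof}
Evaluating (\ref{eq:formula}) gives $\sum_{\emptyset\ne I\subseteq T}\alpha_I=1$ for each nonempty $T\subseteq J$. These equations are triangular, and $\alpha_I=(-1)^{|I|+1}$ solves them.
\end{proof}

The lemma applies to $J$ whenever the boundaries of the $d$ sets indexed by $J$ cross transversally at a point lying outside the closures of the other sets. For sets of bounded complexity, each $J$ has $O(1)$ such points. So the number of terms is at least a constant times the number of these vertices. For instance, the slabs $\{x:|x_i-j|\le1/3\}$ with $1\le i\le d$ and $1\le j\le m/d$ require $\lfloor m/d\rfloor^d$ terms. The lemma also shows that an independent family of $k$ sets has no formula of order less than $k$.

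The next lemma lowers the order. The rewriting rule is standard; it appears, for example, in Smolensky's proof of Sauer's lemma \cite{smol}.

\begin{lemma}
\label{lem:order}
If $\cF$ has a sieve $N$ of order $\omega$, then it has a formula of order at most $k=k(\cF)$ with integer coefficients and $\sum_J|\alpha_J|\le2^{k\omega}|N|$.
\end{lemma}

\begin{proof}
Let $|J|>k$ and choose $B\subseteq J$ with $|B|=k+1$. Since $B$ does not index an independent subfamily, there is a nonempty $T\subseteq B$ with
\[
\prod_{i\in T}\one_{F_i}\prod_{i\in B\setminus T}(1-\one_{F_i})=0.
\]
Multiply by $\prod_{i\in J\setminus B}\one_{F_i}$ and expand. This writes $\one_{F_J}$ as a sum of fewer than $2^k$ functions $\pm\one_{F_I}$ with $\emptyset\ne I\subsetneq J$. Starting from (\ref{eq:main}), apply this to all terms of size greater than $k$, and repeat. At most $\omega$ rounds are needed, and each multiplies $\sum_J|\alpha_J|$ by at most $2^k$.
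\end{proof}

We also use the linearized form of the halfspace formula of Naiman and Wynn \cite{nw97}.

\begin{lemma}
\label{lem:half}
Let $F_i=\{x\in\R^d:p_i(x)\ge0\}$ with $\deg p_i\le t$, and suppose that $\bigcup\cF\ne\R^d$. Then $\cF$ has a sieve of order at most $D\coloneqq\binom{d+t}{d}-1$.
\end{lemma}

A proof is included in Appendix \ref{app}.

\section{Semi-Algebraic Preliminaries}
\label{sec:semi}

Geometry enters the upper bounds through one property: small patterns are contained in a few small sets. Let $a,c\ge1$. We call a system $(A,\cP)$ \emph{$(a,c)$-coverable} if the following hold for every nonempty $Y\subseteq A$, with $\lambda=c\log_2(2|Y|)$.
\begin{itemize}
\item[(C1)] $\cP|_Y$ has at most $c|Y|^c$ members.
\item[(C2)] For each real $s\in[1,|Y|]$ there are at most $\lambda(|Y|/s)^a$ subsets of $Y$, each of size at most $\lambda s$, such that every member of $\cP|_Y$ of size at most $s$ is contained in one of them.
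\end{itemize}
We call the sets in (C2) the \emph{containers of $Y$ at scale $s$}. They are the combinatorial counterpart of the conflict lists of a shallow cutting \cite{mat}; see also \cite{dgm}. Coverability is preserved when $\cP$ is replaced by a subcollection, and when $(A,\cP)$ is replaced by $(Y,\cP|_Y)$.

We use the following known results.
\begin{itemize}
\item[(G1)] A list of $r$ polynomials of bounded degree on $\R^n$ realizes $O(r^n)$ sign vectors. The complement of the zero set of a nonzero polynomial of degree at most $g$ on $\R^n$ has $O(g^n)$ components \cite{bpr}.
\item[(G2)] Given $r$ nonconstant polynomials of bounded degree on $\R^d$ and an integer $g\ge1$, there is a nonzero polynomial $Q$ of degree at most $g$ such that each component of $\{Q\ne0\}$ meets $O(r/g)$ of their zero sets (Guth \cite{guth}).
\item[(G3)] Consider $r$ semi-algebraic sets of bounded complexity in general position, all of whose subfamilies have union complexity at most $U$. In the plane, the vertical decomposition of the complement of their union has $O(r+U)$ cells. In $\R^3$ it has $O((r^2+U)r^\varepsilon)$ cells for every $\varepsilon>0$ (Agarwal, Ezra and Sharir \cite{aes}). In both cases the cells are semi-algebraic of bounded complexity.
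\end{itemize}
The planar case of (G3) is the usual trapezoidal decomposition. By (G1), any $r$ semi-algebraic sets of bounded complexity in $\R^d$ have $O(r^d)$ patterns. So (C1) always holds for such sets, and only (C2) needs proof.

\begin{lemma}
\label{lem:coverd}
The system of a family of semi-algebraic sets of bounded complexity in $\R^d$ is $(d,c)$-coverable with $c=O(1)$.
\end{lemma}

\begin{proof}
Choose a point $x_P$ for each pattern $P$. We may assume that the defining polynomials $p$ are nonconstant. Take $\delta>0$ smaller than all the nonzero values $|p(x_P)|$. In the definition of $F_i$, replace the conditions $p>0$, $p=0$, $p<0$ by $p>\delta$, $|p|\le\delta$, $p<-\delta$, and call the resulting set $F_i'$. All points near $x_P$ have pattern $P$ with respect to the new sets.

Given $Y$ and $s$, apply (G2) with $g=\lceil|Y|/s\rceil$ to the polynomials $p\pm\delta$ belonging to the sets indexed by $Y$. Move each $x_P$ slightly so that $Q(x_P)\ne0$. For each component $\Omega$ of $\{Q\ne0\}$ that contains some $x_P$ with $|P\cap Y|\le s$, take the container
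\[
\{i\in Y:F_i'\cap\Omega\ne\emptyset\}.
\]
It contains $P\cap Y$ for every $x_P\in\Omega$. At most $s$ of the sets $F_i'$ with $i\in Y$ contain $\Omega$. If $F_i'$ meets $\Omega$ without containing it, then one of its polynomials vanishes somewhere on $\Omega$, and this happens for $O(|Y|/g)=O(s)$ indices. So each container has size $O(s)$. By (G1) there are $O((|Y|/s)^d)$ containers.
\end{proof}

For the second lemma we use random sampling in the manner of Clarkson and Shor \cite{cs}. Let $\cP^\circ(\cF)$ be the collection of nonempty patterns that occur on a set with nonempty interior.

\begin{lemma}
\label{lem:covera}
Let $\cF$ be a family of $m$ semi-algebraic sets of bounded complexity. Suppose that for every subfamily of $r$ sets, the complement of its union contains $O((r+1)^a)$ semi-algebraic cells of bounded complexity whose union is dense in that complement. Then $([m],\cP^\circ(\cF))$ is $(a,c)$-coverable with $c=O(1)$.
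\end{lemma}

\begin{proof}
Fix $Y$ and $s$. The \emph{conflict list} of a cell $\Delta$ is $\{i\in Y:F_i\cap\Delta\ne\emptyset\}$. Cells of bounded complexity are described by boundedly many real parameters. By quantifier elimination \cite{bpr}, the condition $F_i\cap\Delta\ne\emptyset$ is a semi-algebraic condition of bounded complexity on these parameters. By (G1) there are therefore at most $(2|Y|)^b$ possible conflict lists, for a constant $b$. Let $\ell\coloneqq2\ln(8(2|Y|)^b)$.

Form $S\subseteq Y$ by including each index independently with probability $1/(2s)$. Call $S$ \emph{good} if $|S|\le4|Y|/s$ and $S$ meets every conflict list of size greater than $\ell s$. The first condition fails with probability at most $1/8$, by Markov's inequality. The second fails with probability at most $(2|Y|)^be^{-\ell/2}=1/8$.

Let $P\in\cP^\circ(\cF)$ with $|P\cap Y|\le s$. Then $S\cap P=\emptyset$ with probability at least $1/2$, so with probability at least $1/4$ the set $S$ is good and disjoint from $P$. There are $O(|Y|^d)$ sets $P\cap Y$. Taking independent samples, we find $O(\log(2|Y|))$ good sets $S$ such that each of these $P$ is disjoint from one of them.

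For each of these $S$, apply the hypothesis to the subfamily indexed by $S$, and take the conflict lists of the resulting cells as containers. There are $O((|Y|/s)^a\log(2|Y|))$ containers in all. Each is disjoint from a good set, so it has size at most $\ell s$. If $S\cap P=\emptyset$, then an open set of points with pattern $P$ lies outside $\bigcup_{i\in S}F_i$. It meets one of the cells, and the conflict list of that cell contains $P\cap Y$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
\label{sec:thm2}

\subsection{Overview}

Let $(A,\cP)$ be a system, and let $A$ be linearly ordered. We call $\sigma\subseteq A$ a \emph{record set} if for every $v\in\sigma$ there is a pattern $P$ with
\begin{equation}
\label{eq:record}
\min P=v\qquad\text{and}\qquad\{u\in\sigma:u\ge v\}\subseteq P.
\end{equation}
Subsets of record sets are record sets. For a random order, the record sets form the complex used by Goaoc et al.\ \cite{gmpst}, which is related to Lyubeznik's resolution of a monomial ideal \cite{lyu}.

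That complex can be too large for our purposes. However, we will show that in an $(a,c)$-coverable system with $|A|=m$, only $m^a(\log m)^{O(1)}$ of its members have bounded size. We therefore build a sieve that uses record sets of bounded size only. As a record set grows, we set aside each index that lies in many of the remaining patterns. This stops the growth after boundedly many steps. The indices set aside are few, and we treat them recursively.

\subsection{Construction}

\begin{lemma}
\label{lem:tree}
Let $(A,\cP)$ be a system with $\cP\ne\emptyset$, let $A$ be linearly ordered, and let $q>1$. There is a collection $T$ of record sets, and a set $E_\sigma\subseteq A$ for each $\sigma\in T$, such that
\begin{enumerate}
\item[(a)] $|\sigma|\le\log_q|\cP|$ for every $\sigma\in T$;
\item[(b)] $|E_\sigma|\le1+q\ln|\cP|$ for every $\sigma\in T$;
\item[(c)] for any sieves $N_\sigma$ of the systems $(E_\sigma,\cP|_{E_\sigma})$, the collection
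\[
N\coloneqq\{\sigma\cup J:\sigma\in T,\ J\in N_\sigma\}
\]
is a sieve for $(A,\cP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_\sigma$ be the set of indices smaller than all elements of $\sigma$, so that $A_\emptyset=A$. We build $T$ as a tree with root $\emptyset$. At a node $\sigma$, start with $E$ equal to the set assigned to the parent of $\sigma$, or with $E=\emptyset$ at the root. Put
\[
\cQ\coloneqq\{P\in\cP:\sigma\subseteq P,\ P\cap E=\emptyset\}.
\]
As long as some $v\in A_\sigma$ belongs to more than $|\cQ|/q$ members of $\cQ$, add $v$ to $E$ and update $\cQ$. Let $E_\sigma$ and $\cQ_\sigma$ be the final values. The children of $\sigma$ are the sets
\[
\sigma\cup\{v\},\qquad\text{where }v\in A_\sigma\text{ and }v=\min P\text{ for some }P\in\cQ_\sigma.
\]
Every node is a record set. Note also that $v\notin E_\sigma$ for each child $\sigma\cup\{v\}$.

If $\sigma\cup\{v\}$ is a child of $\sigma$, then $v$ belongs to at least one and at most $|\cQ_\sigma|/q$ members of $\cQ_\sigma$. Only these members can belong to $\cQ_{\sigma\cup\{v\}}$. A node of size $j$ therefore gives $1\le|\cP|/q^j$, which proves (a).

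Along the path from the root to $\sigma$, the collection $\cQ$ only shrinks. Each addition to $E$ multiplies its size by less than $1-1/q$, and it is nonempty just before the last addition. So if $E_\sigma\ne\emptyset$, then $|\cP|(1-1/q)^{|E_\sigma|-1}\ge1$. This proves (b).

Next we check that each member $S=\sigma\cup J$ of $N$ arises only once. Write $\sigma=\{v_1>\dots>v_j\}$ and $\sigma_i=\{v_1,\dots,v_i\}$. For $i<j$ we have $v_{i+1}\notin E_{\sigma_i}$, and every element of $E_\sigma\setminus E_{\sigma_i}$ is smaller than $v_{i+1}$. Hence $\sigma\cap E_\sigma=\emptyset$. Moreover, $S\setminus(\sigma_i\cup E_{\sigma_i})$ has largest element $v_{i+1}$ when $i<j$, and is empty when $i=j$. Thus $S$ determines $\sigma$, and then $J=S\setminus\sigma$.

It remains to find the pairing. Fix $P\in\cP$. For a node $\sigma$, let $M_\sigma$ consist of the members of $N$ that are contained in $P$ and come from $\sigma$ or one of its descendants. Let $D_\sigma\coloneqq A_\sigma\cup E_\sigma$. For a child of $\sigma$ we have
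\begin{equation}
\label{eq:D}
D_{\sigma\cup\{v\}}=\{u\in A:u<v\}\cup E_\sigma.
\end{equation}
In particular, every member of $M_\sigma$ contains $\sigma$ and is contained in $\sigma\cup D_\sigma$. So $M_\sigma=\emptyset$ if $\sigma\not\subseteq P$, and $M_\sigma=\{\sigma\}$ if $\sigma\subseteq P$ and $P\cap D_\sigma=\emptyset$. We claim that if $\sigma\subseteq P$ and $P\cap D_\sigma\ne\emptyset$, then $M_\sigma$ can be partitioned into pairs of the required form. We argue by induction from the leaves.

\emph{Case 1: $P\cap E_\sigma\ne\emptyset$.} Then $P\cap E_\sigma\in\cP|_{E_\sigma}$, so the sieve $N_\sigma$ pairs the members that come from $\sigma$ itself. By (\ref{eq:D}), the induction hypothesis applies to each child contained in $P$. This pairs the other members.

\emph{Case 2: $P\cap E_\sigma=\emptyset$.} Then $P\in\cQ_\sigma$, and $P$ meets the initial segment $A_\sigma$. Hence $w\coloneqq\min P$ lies in $A_\sigma$, and $\sigma\cup\{w\}$ is a child of $\sigma$. By (\ref{eq:D}), $P$ is disjoint from $D_{\sigma\cup\{w\}}$, so this child contributes only the set $\sigma\cup\{w\}$. The node $\sigma$ itself contributes only $\sigma$, and we pair these two sets. Any other child $\sigma\cup\{v\}\subseteq P$ has $v>w$. Then $w\in P\cap D_{\sigma\cup\{v\}}$, and the induction hypothesis applies.

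Since $D_\emptyset=A$ meets $P$, the claim holds at the root. Also $\emptyset\in N$, so (c) follows.
\end{proof}

\subsection{Counting Record Sets}

The next lemma is the main step. A record set lies in a container. Its smallest element is one of the first few elements of that container, and its other elements form a smaller record set inside the container. We count these smaller sets by passing to the containers of the container.

\begin{lemma}
\label{lem:count}
Let $(A,\cP)$ be $(a,c)$-coverable with $|A|=m\ge2$, and let $h\ge1$ be an integer. For some linear order on $A$, the number of record sets of size at most $h$ is
\[
O\bigl(m^a(\log m)^{(a+4)h}\bigr).
\]
The implied constant depends only on $a$, $c$ and $h$.
\end{lemma}

\begin{proof}
Let $\lambda\coloneqq c\log_2(2m)$. For each nonempty $Y\subseteq A$, fix containers at the scales $|Y|,|Y|/2,|Y|/4,\dots$ that are at least $1$. Let $\cC(Y)$ be the list of the nonempty ones, each tagged with its scale. There are at most $\lambda$ scales, so (C2) gives
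\begin{equation}
\label{eq:power}
\sum_{C\in\cC(Y)}|C|^a\le\sum_s\lambda\Bigl(\frac{|Y|}{s}\Bigr)^a(\lambda s)^a\le\lambda^{a+2}|Y|^a.
\end{equation}
Let $\cY_0$ be the list consisting of $A$ alone, and let $\cY_{i+1}$ be the concatenation of the lists $\cC(Y)$ for $Y\in\cY_i$. By (\ref{eq:power}), $\cY_i$ has at most $\lambda^{(a+2)i}m^a$ entries. These lists are fixed before the order is chosen.

Call a triple $(Y,C,P)$ \emph{tight} if $Y\in\cY_i$ for some $i<h$, $C\in\cC(Y)$, $P\in\cP$, and
\[
P\cap Y\subseteq C,\qquad|P\cap Y|>s/2,
\]
where $s$ is the scale of $C$. By (C1), the number of tight triples is at most $W\coloneqq h\lambda^{(a+2)h}m^a\cdot cm^c$. In a tight triple, $P$ contains at least a fraction $1/(2\lambda)$ of $C$. Put
\[
L\coloneqq\lceil2\lambda\ln(2W)\rceil=O(\log^2m).
\]
In a uniformly random order, the probability that $P$ misses the first $\min\{L,|C|\}$ elements of $C$ is at most $(1-1/(2\lambda))^L\le1/(2W)$. We may therefore fix an order such that
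\begin{equation}
\label{eq:first}
\min(P\cap Y)\text{ is among the first $L$ elements of $C$ for every tight }(Y,C,P).
\end{equation}

Let $f_j(Y)$ be the number of record sets of $(A,\cP)$ that have size $j$ and are contained in $Y$. We claim that
\begin{equation}
\label{eq:fj}
f_j(Y)\le(L\lambda^{a+2})^j|Y|^a\qquad\text{whenever }Y\in\cY_i\text{ and }i+j\le h.
\end{equation}
For $j=0$ this holds because $Y\ne\emptyset$. Let $j\ge1$, let $\sigma\subseteq Y$ be a record set of size $j$, and let $v\coloneqq\min\sigma$. By (\ref{eq:record}) there is a pattern $P\supseteq\sigma$ with $\min P=v$. Since $v\in Y$, we also have $v=\min(P\cap Y)$. Choose the scale $s$ with $s/2<|P\cap Y|\le s$, and a container $C$ of that scale with $P\cap Y\subseteq C$. Then $(Y,C,P)$ is tight, so by (\ref{eq:first}) there are at most $L$ possibilities for $v$ once $C$ is given. The set $\sigma\setminus\{v\}$ is a record set contained in $C$. Hence
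\[
f_j(Y)\le L\sum_{C\in\cC(Y)}f_{j-1}(C).
\]
Each $C$ here belongs to $\cY_{i+1}$, so the induction hypothesis and (\ref{eq:power}) give (\ref{eq:fj}). The lemma follows on taking $Y=A$ and summing over $j\le h$.
\end{proof}

\subsection{Recursion}

\begin{proposition}
\label{prop:main}
Let $\varepsilon>0$. Every $(a,c)$-coverable system on $m$ indices has a sieve with $O(m^{a+\varepsilon})$ members and order $O(\log\log m)$. If it is the system of a family $\cF$ in $\R^d$, then conclusions (b) and (c) of Theorem \ref{thm2} also hold for $\cF$.
\end{proposition}

\begin{proof}
We may assume that $\varepsilon<1$. Let
\[
\eta\coloneqq\frac{\varepsilon}{4(a+1)},\qquad h\coloneqq\Bigl\lceil\frac{c+1}{\eta}\Bigr\rceil.
\]
Choose $m_0\ge\max\{c,2\}$ so that for all $m\ge m_0$, the bound of Lemma \ref{lem:count} is at most $m^{a+\varepsilon/2}$ and
\[
1+(c+1)m^\eta\ln m\le m^{2\eta}.
\]
We show by induction on $m$ that there is a sieve with at most $2^{m_0}\max\{1,m\}^{a+\varepsilon}$ members. If $m<m_0$, take all subsets. If there are no patterns, take $\{\emptyset\}$.

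Otherwise, order the indices as in Lemma \ref{lem:count} and apply Lemma \ref{lem:tree} with $q=m^\eta$. By (C1) there are at most $m^{c+1}$ patterns. Each $\sigma\in T$ is thus a record set of size at most $h$, and we obtain
\begin{equation}
\label{eq:sizes}
|T|\le m^{a+\varepsilon/2},\qquad|E_\sigma|\le m^{2\eta}\le\sqrt m.
\end{equation}
The systems $(E_\sigma,\cP|_{E_\sigma})$ are $(a,c)$-coverable, so the induction hypothesis provides sieves $N_\sigma$. Since $2\eta(a+\varepsilon)\le\varepsilon/2$, the sieve of Lemma \ref{lem:tree}(c) has at most
\[
m^{a+\varepsilon/2}\cdot2^{m_0}m^{2\eta(a+\varepsilon)}\le2^{m_0}m^{a+\varepsilon}
\]
members. By (\ref{eq:sizes}) the recursion has depth $O(\log\log m)$. Each level adds at most $h$ to the order, and the last adds at most $m_0$. This proves the first claim.

For (b), condition (C1) gives $2^k-1\le ck^c$ for $k=k(\cF)$, so $k=O(1)$. Apply Lemma \ref{lem:order} to the sieve obtained with $\varepsilon/2$ in place of $\varepsilon$. The factor $2^{k\omega}$ is $(\log m)^{O(1)}$, and (b) follows.

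For (c), let $D$ be as in Lemma \ref{lem:half}. Decrease $\eta$ so that $\eta\le\varepsilon/(4D)$, and adjust $h$ and $m_0$ accordingly. Then (\ref{eq:sizes}) still holds. In place of the recursion, take each $N_\sigma$ from Lemma \ref{lem:half}. It has at most $(|E_\sigma|+1)^D=O(m^{\varepsilon/2})$ members. The resulting sieve has $O(m^{a+\varepsilon})$ members and order at most $h+D$.
\end{proof}

The containers appear only in the analysis. The sieve itself is built from the list of patterns and from random orders.

\begin{proof}[Proof of Theorem \ref{thm2}]
In case (i), combine Lemma \ref{lem:coverd} with Proposition \ref{prop:main}. In case (ii), since $a\ge d-1$, (G3) gives the hypothesis of Lemma \ref{lem:covera} with exponent $a+\varepsilon/2$. By general position, $\cP(\cF)=\cP^\circ(\cF)$. So the system of $\cF$ is $(a+\varepsilon/2,c)$-coverable for a constant $c$, and we apply Proposition \ref{prop:main} with $\varepsilon/2$.
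\end{proof}

\section{Proof of Theorem \ref{thm1}}
\label{sec:thm1}

A compact set $F$ is \emph{$\kappa$-round} if every boundary point lies in a closed ball of radius $\kappa\operatorname{diam}F$ that is contained in $F$. Aronov, Efrat, Koltun and Sharir \cite{aeks} proved that for fixed $\kappa>0$ and every $\varepsilon>0$, any $r$ $\kappa$-round semi-algebraic sets of bounded complexity in $\R^3$ have union complexity $O(r^{2+\varepsilon})$.

\begin{proof}[Proof of (a)]
Since $\partial K$ is a compact $C^2$ surface, $K$ is $\kappa$-round for some $\kappa>0$. All similar copies of $K$ are then $\kappa$-round, and their complexity is uniformly bounded.

Let $\cF$ be the given family, and choose a point $x_P$ for each $P\in\cP(\cF)$. Dilate each body slightly about one of its interior points. Now $x_P$ is interior to the bodies indexed by $P$, and it is still outside the others. This remains true after a sufficiently small generic motion of each body. We obtain a family $\cF'$ of similar copies of $K$ in general position with $\cP(\cF)\subseteq\cP^\circ(\cF')$.

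By \cite{aeks}, (G3) and Lemma \ref{lem:covera}, the system $([m],\cP^\circ(\cF'))$ is $(2+\varepsilon/2,c)$-coverable, where $c$ depends only on $K$ and $\varepsilon$. Hence so is the system of $\cF$. Proposition \ref{prop:main} gives the required sieve, along with the other conclusions of Theorem \ref{thm2}.
\end{proof}

\begin{proof}[Proof of (b)]
Let $K\subset\R^3$ be strictly convex, let $u\coloneqq\lfloor m/2\rfloor$ and $t\coloneqq\lceil m/2\rceil$, and fix a unit vector $e$. Consider the projection of $K$ along $e$. By strict convexity, exactly one point of $K$ lies over each boundary point of this projection. Choose distinct such points $p_0,p_1,\dots,p_t$. Then
\begin{equation}
\label{eq:tangent}
K\cap(p_l+\R e)=\{p_l\}\qquad\text{for }0\le l\le t.
\end{equation}

For $1\le j\le t$, take a plane supporting $K$ at $p_j$. It meets $K$ only at $p_j$. Some translate of $K$ lies on the other side of this plane and contains $p_j$, and this translate contains no $p_l$ with $l\ne j$. Shifting it slightly gives a translate $H_j$ that has $p_j$ in its interior and still contains no other $p_l$.

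Choose $\delta>0$ so small that, for $0\le i\le u$ and $0\le l\le t$, the point $x_{il}\coloneqq p_l+i\delta e$ lies in $H_j$ exactly when $l=j$. Let $G_n\coloneqq K+n\delta e$ for $1\le n\le u$. By (\ref{eq:tangent}), $x_{il}$ lies in $G_n$ exactly when $i=n$.

Consider the family $G_1,\dots,G_u,H_1,\dots,H_t$, and let $i,j\ge1$. The point $x_{i0}$ lies only in $G_i$, the point $x_{0j}$ lies only in $H_j$, and the point $x_{ij}$ lies only in $G_i$ and $H_j$. By Lemma \ref{lem:forced}, every formula has a term for each of the $m$ bodies and for each of the $ut=\lfloor m^2/4\rfloor$ intersections $G_i\cap H_j$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}
\label{sec:thm3}

\begin{proof}[Proof of Theorem \ref{thm3}]
We show by induction that there is a sieve with at most $2^{m_0}\max\{1,m\}^{4b+\varepsilon}$ members, where $m_0$ is large in terms of $b$, $c$ and $\varepsilon$. As before, this is clear if $m<m_0$ or if there are no patterns.

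Otherwise, apply Lemma \ref{lem:tree} with any order and with $q=\sqrt m$. Every $\sigma\in T$ has size at most $h\coloneqq\lfloor2\log_m(cm^b)\rfloor$. Therefore
\[
|T|\le\sum_{j=0}^hm^j\le2m^h\le2c^2m^{2b},\qquad|E_\sigma|\le1+\sqrt m\,\ln(cm^b)<m.
\]
The hypothesis passes to the subfamilies indexed by the sets $E_\sigma$. By induction and Lemma \ref{lem:tree}(c), there is a sieve with at most
\[
2^{m_0}\cdot2c^2m^{2b}\bigl(1+\sqrt m\,\ln(cm^b)\bigr)^{4b+\varepsilon}
\]
members. The expression after $2^{m_0}$ is $O(m^{4b+\varepsilon/2}(\log m)^{4b+\varepsilon})$, with a constant independent of $m_0$. So it is at most $m^{4b+\varepsilon}$ for all $m\ge m_0$, provided $m_0$ is large enough.
\end{proof}

\begin{corollary}
\label{cor:dichotomy}
For every convex body $K\subset\R^d$, exactly one of the following holds.
\begin{enumerate}
\item[(a)] Every family of $m$ translates of $K$ has a sieve with $m^{O(1)}$ members.
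\item[(b)] For every $m$ there are $m$ translates of $K$ whose only formula is the classical one, with $2^m-1$ terms.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose first that independent families of translates of $K$ have size at most $k$. By Sauer's lemma \cite{sauer}, any $r$ translates have $O(r^k)$ patterns, and Theorem \ref{thm3} gives (a). Otherwise there are independent families of every size, and Lemma \ref{lem:forced} gives (b).
\end{proof}

The translates $K-z_1,\dots,K-z_m$ are independent exactly when the translates of $K$ shatter $\{z_1,\dots,z_m\}$, because $x\in K-z_i$ is equivalent to $z_i\in K-x$. Thus case (a) holds exactly when the translates of $K$ have finite VC-dimension. Nasz\'odi and Taschuk \cite{nt} constructed a convex body in $\R^3$ for which this dimension is infinite.

\appendix

\section{Proof of Lemma \ref{lem:half}}
\label{app}

\begin{proof}
If $m\le D$, take all subsets of $[m]$. Assume that $m>D$. After a translation and a positive rescaling of each $p_i$, we may suppose that the origin lies outside the union and that $p_i(0)=-1$. Then $p_i(x)=\langle w_i,\varphi(x)\rangle-1$, where $\varphi(x)\in\R^D$ lists the nonconstant monomials of degree at most $t$.

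Let $P$ be the pattern of $x$, and let $y_P\coloneqq(1+\delta)\varphi(x)$ for a small $\delta>0$. Then $\langle w_i,y_P\rangle>1$ for $i\in P$ and $\langle w_i,y_P\rangle<1$ for $i\notin P$. These finitely many inequalities survive a small perturbation of the $w_i$. So we may assume that $0,w_1,\dots,w_m$ are in general position, and their convex hull $\Pi$ is a simplicial $D$-polytope. Let $N$ consist of $\emptyset$ and the index sets of the proper faces of $\Pi$ that do not have $0$ as a vertex. Its order is at most $D$.

For $P\in\cP(\cF)$, the hyperplane $\langle\cdot,y_P\rangle=1$ has points of $\Pi$ strictly on both sides. Hence $\{w\in\partial\Pi:\langle w,y_P\rangle>1\}$ is contractible. By shrinking the barycentric coordinates of the vertices on the other side, it deformation retracts onto the complex $\{J\in N:J\subseteq P\}$. The augmented real chain complex of this complex is therefore exact. Consequently $\partial+\partial^{\mathsf T}$ maps the span of the faces of even size isomorphically onto the span of the faces of odd size. A nonzero term in the expansion of its determinant pairs each face with one that differs from it by a single index. Thus $N$ is a sieve.
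\end{proof}

\end{document}
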